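\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\title{Rigidity on concentric spheres with any fixed number of variable radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study generic bar-joint frameworks on concentric $d$-spheres, $k$ of which may change radius. For $k=1$ we characterise rigidity in every dimension, proving a conjecture of Nixon, Schulze, Tanigawa and Whiteley. For $d=2$, where the problem had been solved for $k\leq 2$, we prove a min-max rank formula for all $k$, in which planar rigidity accounts for everything outside a set of $O(k)$ vertices. This gives a deterministic polynomial time algorithm for each fixed $k$, and an explicit characterisation for $k=3$. The bound $O(k)$ is of optimal order, and no bound of this kind holds for $d\geq 3$, even with two variable radii.
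\end{abstract}

\section{Introduction}

A \emph{framework} $(G,p)$ in $\R^d$ places the vertices of a finite simple graph $G$ at points $p_v$ and treats the edges as bars of fixed length. For generic $p$, its rigidity is decided by the rank function $r_d$ of the rigidity matroid $\cR_d$. For $d\leq 2$ this function has a combinatorial description and can be computed efficiently \cite{Lam,LY}. For $d=3$ the expected description has been proved for the related cofactor matroid \cite{CJT}, but it remains conjectural for $\cR_3$ (see \cite{JJV}).

Generic frameworks on a fixed $d$-sphere are also governed by $\cR_d$ \cite{Wcone,SW}. Nixon, Schulze, Tanigawa and Whiteley \cite{NSTW} considered concentric $d$-spheres, $k$ of which are free to expand or contract. They found a necessary count for minimal rigidity, and proved it sufficient for $d=1$ and for $d=2$, $k\leq 2$. They showed that it is insufficient for $d=2$, $k=3$, and conjectured that it is sufficient for a single expanding sphere of any dimension.

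Related problems have been solved since. Schulze, Serocold and Theran \cite{SST} treated generic Euclidean frameworks in which classes of bars change length together, and Dewar, Nixon and Sainsbury \cite{DNS} treated dilations of coordinates. Neither model covers expanding spheres. Hewetson, Jackson, Nixon and Smith \cite{HJNS} reduced independence in $\cR_{d+1}$ to properties of $\cR_d$ for graphs in which some vertex has at most two non-neighbours. We know of no progress on the conjecture of \cite{NSTW}, or on $d=2$ with $k\geq 3$.

Our first result proves that conjecture, and allows some of the vertices to lie on a fixed sphere (Theorem~\ref{thm:one}). Our main result is a rank formula for $d=2$ and every $k$ (Theorem~\ref{thm:rank}). It says that any failure of the count is caused by a single graph on at most $500k$ vertices. Consequently rigidity can be decided in deterministic polynomial time for each fixed $k$. The same follows for generic rigidity in $\R^3$ when some vertex has at most $k$ non-neighbours (Corollary~\ref{cor:alg}). For $k=3$ we list the obstructions (Theorem~\ref{thm:three}). We also determine exactly the pairs $(d,k)$ for which the count of \cite{NSTW} is sufficient (Corollary~\ref{cor:range}).

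The rank formula leaves a finite computation for each $k$. We do not obtain a characterisation that is uniform in $k$; for $k=|V|$ this would be a characterisation of $\cR_3$.

The paper is organised as follows. Section~\ref{sec:variable} sets up the problem. Section~\ref{sec:prelim} describes how stresses constrain the radii and analyses vertices of degree at most four. The degree three case is in essence \cite[Lemma 3.5]{NSTW}, and the degree four case is in the spirit of the study of `bad motions' in \cite{CJT}. The main theorems are proved in Section~\ref{sec:comb}, and Section~\ref{sec:concl} records what remains open.

\section{Frameworks with variable radii}\label{sec:variable}

Let $G=(V,E)$ and $n=|V|$. For $S\subseteq V$ let $K(S)$ be the edge set of the complete graph on $S$. For $F\subseteq K(V)$ put $F[S]=F\cap K(S)$, and let $V(F)$ be the set of ends of edges of $F$.

A \emph{$k$-colouring} is a map $\chi:V\to\cC\cup\{\bullet\}$ that uses each of the $k$ colours in $\cC$. The vertices in $U=\chi^{-1}(\bullet)$ are \emph{uncoloured}, and $k(F)$ denotes the number of colours on $V(F)$. In a generic framework $(G,\chi,p)$ on $r\mathbb{S}^d$, as defined in \cite{NSTW}, the uncoloured vertices lie on the unit sphere of $\R^{d+1}$ and those of colour $c$ lie on the concentric sphere of radius $r(c)$. The radii $r(c)$ are algebraically independent, and $p$ is otherwise as general as possible.

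We need only two consequences of this definition. Put $s_v=\|p_v\|^2>0$ and $\K=\mathbb{Q}(s_v:v\in V)$.
\begin{itemize}
\item[(G1)] If $s_u=s_v$ then $\chi(u)=\chi(v)$.
\item[(G2)] Every polynomial over $\K$ that vanishes at $p$ vanishes on the whole product of the spheres $\|x_v\|^2=s_v$.
\end{itemize}
From now on $(G,\chi,p)$ is any framework satisfying (G1) and (G2). Both conditions persist if we uncolour a colour class without moving it.

Let $\K_S$ be the field generated over $\K$ by the coordinates of the $p_v$, $v\in S$. By (G2), a polynomial over $\K_{V-v}$ that vanishes at $p_v$ vanishes on the sphere through $p_v$. Also, any $d+1$ of the $p_v$ are linearly independent and any $d+2$ are affinely independent.

Assign a \emph{rate} $a_c\in\R$ to each colour, and write $a_\bullet=0$ and $a_v=a_{\chi(v)}$. The space
\[
\cT=\{(\dot p,a): p_v\cdot\dot p_v=a_v\text{ for all }v\in V\}
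\]
has dimension $dn+k$. Each pair $uv$ defines a linear functional on $\cT$,
\[
\delta_{uv}=(p_u-p_v)\cdot(\dot p_u-\dot p_v)=a_u+a_v-p_u\cdot\dot p_v-p_v\cdot\dot p_u .
\]
A \emph{motion} of $F\subseteq K(V)$ is an element of $\cT$ on which $\delta_{uv}=0$ for all $uv\in F$. Let $\rho(F)$ be the rank of these functionals. The rigidity matrix of \cite{NSTW} has rank $n+\rho(E)$.

The framework is \emph{independent} if $\rho(E)=|E|$. For $n\geq d+1$ it is \emph{isostatic} (minimally infinitesimally rigid) if it is independent and
\begin{equation}\label{eq:count1}
|E|=dn-\tbinom{d+1}{2}+\min\{k,n-d-1\}.
\end{equation}
By \cite[Lemma 3.1]{NSTW}, an isostatic generic framework on $r\mathbb{S}^d$ also satisfies
\begin{equation}\label{eq:count2}
|F|\leq r_d(F)+\min\{k(F),|V(F)|-d-1\}
\end{equation}
for all $F\subseteq E$ with $|V(F)|\geq d+1$.

\section{Preliminary results}\label{sec:prelim}

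\subsection{Stresses}

We call $\omega\in\R^F$ a \emph{stress} if there are scalars $\theta_v$ with $\sum_u\omega_{uv}p_u=\theta_vp_v$ for all $v$. The functional $\sum\omega_{uv}\delta_{uv}$ depends only on the rates exactly when $\omega$ is a stress, and it then equals
\[
\ell_\omega=\sum_{v}\Big(\sum_u\omega_{uv}-\theta_v\Big)a_v .
\]
Let $W(F)$ be the space of stresses and put $L(F)=\{\ell_\omega:\omega\in W(F)\}$. Thus $L(F)$ consists of the linear forms in the rates that vanish on all motions of $F$. The kernel $D(F)$ of $\omega\mapsto\ell_\omega$ is the space of \emph{dependencies} among the functionals of $F$.

Generic frameworks on fixed spheres have rank function $r_d$ \cite{Wcone,SW}, so $\dim W(F)=|F|-r_d(F)$. Hence
\begin{equation}\label{eq:rho}
\rho(F)=r_d(F)+\dim L(F).
\end{equation}

The next lemma uses the familiar device of replacing vertices by their antipodes (see, for example, \cite{SW}).

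\begin{lemma}\label{lem:sign}
Let $\omega\neq0$ be a stress of an $\cR_d$-circuit $C$, and let $c$ be a colour on $V(C)$. Then the coefficient of $a_c$ in $\ell_\omega$ is nonzero.
\end{lemma}
\begin{proof}
Suppose that the coefficient is zero. This is a rank condition on $p$. For each $\epsilon\in\{\pm1\}^V$ the configuration $(\epsilon_vp_v)$ satisfies the same polynomial equations over $\K$ as $p$, so the coefficient is zero there too. The stress of $C$ at this configuration is $(\epsilon_u\epsilon_v\omega_{uv})$, with the same $\theta_v$. If $m_{uv}$ is the number of ends of $uv$ of colour $c$, it follows that
\[
\sum_{uv\in C}m_{uv}\omega_{uv}\,\epsilon_u\epsilon_v=\sum_{\chi(v)=c}\theta_v\qquad\text{for all }\epsilon\in\{\pm1\}^V .
\]
The functions $1$ and $\epsilon_u\epsilon_v$ are linearly independent, so every $m_{uv}\omega_{uv}$ is zero. But $\omega$ is nonzero on every edge of $C$, and some $m_{uv}$ is positive.
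\end{proof}

\subsection{Vertices of low degree}

In this subsection $d=2$. For a set $T$ of three vertices, $[T]$ denotes the determinant of their position vectors in a fixed order. A set $S$ of four vertices has a linear dependence $\sum_{i\in S}\mu_ip_i=0$ with $\mu_i=\pm[S-i]$. We put $\mu_0=-\sum_{i\in S}\mu_i$. All five entries of $\mu$ are nonzero.

Fix a vertex $v$ and a set $S\subseteq V-v$ of three or four vertices. For $f=(\dot p,a)\in\cT$ define a quadratic form in variables $\lambda_0$ and $\lambda_i$ ($i\in S$) by
\[
A_f(\lambda)=\sum_{ij\in K(S)}\delta_{ij}\lambda_i\lambda_j+\sum_{i\in S}(a_i-a_v)\lambda_0\lambda_i-a_v\lambda_0^2 .
\]
Thus $A_f=0$ exactly when the rates on $S+v$ and the $\delta_{ij}$ all vanish. Let $\Lambda$ be the set of $\lambda$ with $\lambda_0+\sum_S\lambda_i=1$ and $\sum_S\lambda_ip_i=p_v$. For $\lambda\in\Lambda$ we have
\begin{equation}\label{eq:A}
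\sum_{i\in S}\lambda_i\delta_{vi}=-\lambda_0a_v+\sum_{i\in S}\lambda_ia_i-\sum_{i,j\in S}\lambda_i\lambda_j\,p_i\cdot\dot p_j=A_f(\lambda).
\end{equation}

If $|S|=4$ then $\Lambda$ is a line with direction $\mu$. The derivative of $A_f$ in this direction is the linear form $B_f=\beta_0\lambda_0+\sum_S\beta_i\lambda_i$, where
\[
\beta_0=\sum_{i\in S}\mu_i(a_i+a_v),\qquad \beta_i=\mu_0(a_i-a_v)+\sum_{j\in S-i}\mu_j\delta_{ij}.
\]
The left side of \eqref{eq:A} is affine in $\lambda$, so
\begin{equation}\label{eq:B}
B_f(\mu)=2A_f(\mu)=0\qquad\text{and}\qquad\sum_{i\in S}\mu_i\delta_{vi}=B_f(\lambda)\quad(\lambda\in\Lambda).
\end{equation}

\begin{lemma}\label{lem:local}
Let $\cM\subseteq\cT$ be defined by linear equations over $\K_{V-v}$ that do not involve $\dot p_v$. Suppose that $S\subseteq V-v$, $1\leq|S|\leq4$, and $\sum_S\omega_i\delta_{vi}=0$ on $\cM$, with all $\omega_i\neq0$. Then $|S|\geq3$ and $\sum_S\omega_ip_i=\theta p_v$ for some $\theta$. Moreover one of the following holds, and (a) holds if $|S|=3$.
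\begin{itemize}
\item[(a)] $A_f=0$ for each $f\in\cM$ on which every $\delta_{vi}$, $i\in S$, vanishes.
\item[(b)] $\theta=0$, and $B_f=0$ for all $f\in\cM$.
\item[(c)] The space $\cF=\{A_f:f\in\cM\}$ has dimension at least two, and there are $J\subseteq S$ and reals $\kappa_i$ such that, on $\cM$,
\[
A_f=\Big(\lambda_0+\sum_{i\in J}\kappa_i\lambda_i\Big)\Big(-a_v\lambda_0+\sum_{i\in S\setminus J}(a_i-a_v)\lambda_i\Big).
\]
If $b_i=a_v$ for $i\in J$ and $b_i=a_i$ for $i\in S\setminus J$, then $\sum_S\mu_ib_i$ vanishes on $\cM$ but some $b_i$ does not.
\item[(d)] $a_v=0$ on $\cM$, and $S$ contains a coloured vertex.
\end{itemize}
\end{lemma}
\begin{proof}
On $\cM$ the component of $\dot p_v$ orthogonal to $p_v$ is unconstrained. Hence $\sum\omega_ip_i$ is parallel to $p_v$, which forces $|S|\geq3$. The space $\cF$ has a basis over $\K_{V-v}$. For $i\in S$, (G1) shows that
\begin{equation}\label{eq:coeff}
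\text{no $A_f$ has a term $\lambda_i^2$, nor a term $\lambda_0\lambda_i$ if $s_i=s_v$.}
\end{equation}
Put
\[
\Sigma(\lambda)=\Big\|\sum_S\lambda_ip_i\Big\|^2-s_v\Big(\lambda_0+\sum_S\lambda_i\Big)^2 .
\]
The coefficients of $\lambda_i^2$ and $\lambda_0\lambda_i$ in $\Sigma$ are $s_i-s_v$ and $-2s_v$. So $\Sigma\notin\cF$.

Call a form \emph{invariant} if it is a polynomial in $(\lambda_0+\sum\lambda_i,\sum\lambda_ip_i)\in\R^4$. Every form is invariant when $|S|=3$. When $|S|=4$, invariance means that the derivative in direction $\mu$ is zero, so each $B_f$ is invariant. By (G2),
\begin{equation}\label{eq:div}
\text{$\Sigma$ divides each invariant form over $\K_{V-v}$ with a zero in $\Lambda$.}
\end{equation}
In particular such a form is zero if it is linear or belongs to $\cF$.

If $\theta=0$ then $|S|=4$ and $\omega$ is proportional to $(\mu_i)_{i\in S}$. Now \eqref{eq:B} and \eqref{eq:div}, applied to a basis of $\cF$, give (b). So assume that $\theta\neq0$, and take $\lambda^*\in\Lambda$ with $\lambda^*_i=\omega_i/\theta$. By \eqref{eq:A}, every member of $\cF$ vanishes at $\lambda^*$. If $|S|=3$ then $\cF=0$ by \eqref{eq:div}, and (a) holds.

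Let $|S|=4$. The kernel of $A_f\mapsto B_f$ on $\cF$ has a basis over $\K_{V-v}$ consisting of invariant forms, so it is zero. By \eqref{eq:div} again, $B_f(\lambda^*)\neq0$ whenever $A_f\in\cF$ is nonzero and defined over $\K_{V-v}$. If $\dim\cF\leq1$, this and \eqref{eq:B} give (a).

Suppose that $\dim\cF\geq2$. Let $A,A'$ be two members of a basis over $\K_{V-v}$, with derivatives $B,B'$. The cubic $AB'-A'B$ is invariant and vanishes at $\lambda^*$, so it equals $\Sigma\Gamma$ for an invariant linear form $\Gamma$. On $\R^4$ the form $\Sigma$ has signature $(3,1)$, so it does not vanish identically on the plane $B=B'=0$. Therefore $\Gamma$ does, and $\Gamma=\gamma B'-\gamma'B$ for some reals $\gamma,\gamma'$. From $(A-\gamma\Sigma)B'=(A'-\gamma'\Sigma)B$ we obtain a linear form $\eta=\eta_0\lambda_0+\sum_S\eta_i\lambda_i$ with
\[
A=\gamma\Sigma+\eta B,\qquad A'=\gamma'\Sigma+\eta B'.
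\]

We claim that $\gamma=\gamma'=0$. Otherwise, after a real change of basis in the span of $A$ and $A'$, we have $\gamma=1$ and $\gamma'=0$. Since $B'\neq0$, $B'(\mu)=0$ and $\mu_0\neq0$, the form $B'$ has a coefficient $\beta'_i\neq0$ with $i\in S$. We now use \eqref{eq:coeff}. The coefficient of $\lambda_i^2$ in $A'$ gives $\eta_i=0$, and that in $A$ then gives $s_i=s_v$. The coefficients of $\lambda_0\lambda_i$ give $\eta_0\beta'_i=0$ and $\eta_0\beta_i=2s_v$. These are incompatible, which proves the claim.

Since $\eta=A/B$ does not depend on $A'$, we have $A_f=\eta B_f$ for all $f\in\cM$. Also $\eta(\lambda^*)=0$, as $B(\lambda^*)\neq0$. Let $J=\{i\in S:\eta_i\neq0\}$. By \eqref{eq:coeff}, $\beta_i=0$ on $\cM$ for $i\in J$.

If $\eta_0\neq0$, comparing coefficients gives $\eta_0\beta_0=-a_v$ and $\eta_0\beta_i=a_i-a_v$ for $i\in S\setminus J$. This is the factorisation in (c), and $B_f(\mu)=0$ becomes $\sum\mu_ib_i=0$. If all $b_i$ vanished on $\cM$, the second factor would be $a_v$ times a fixed form, contradicting $\dim\cF\geq2$.

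If $\eta_0=0$ then $a_v=0$ on $\cM$. Moreover $|J|\geq2$, because $\eta(\lambda^*)=0$ and $\lambda_i^*\neq0$ for $i\in S$. If $\beta_0$ vanished on $\cM$, the forms $B_f$ would involve at most two variables and vanish at $\mu$, again contradicting $\dim\cF\geq2$. So for $i\in J$ the rate $a_i=\eta_i\beta_0$ does not vanish on $\cM$, and (d) holds.
\end{proof}

Cases (b) and (c) both give a linear relation among the rates. The next lemma will limit the number of such relations.

\begin{lemma}\label{lem:new}
Let $|S|=4$ and $u\in S$, and let $b_i$ ($i\in S$) be linear forms in the rates with rational coefficients. Let $L_0$ be a space of linear forms in the rates with a basis over $\K_{V-u}$. If $\sum_S\mu_ib_i\in L_0$, then every $b_i$ is in $L_0$.
\end{lemma}
\begin{proof}
By (G2) the membership holds for every position of $p_u$ on its sphere. As functions of $p_u$, the coefficient $\mu_u$ is a nonzero constant and the other three are independent linear forms. These four functions are linearly independent on the sphere.
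\end{proof}

Call $v$ \emph{flat} for a stress $\omega$ if it has degree four in the support of $\omega$ and $\theta_v=0$. The following proof uses a Ceva-type identity around a cycle; compare \cite{KS}.

\begin{lemma}\label{lem:cycle}
Let $C$ be an induced cycle in the support of a stress $\omega$. If the vertices of $C$ and all their neighbours are flat, then the component of the support containing $C$ is $K_5$ or $K_{4,4}$.
\end{lemma}
\begin{proof}
At a flat vertex $v$ we have $\omega_{vu}=\pm t_v[N(v)-u]$ with $t_v\neq0$. Let $v_1\dots v_m$ be any induced cycle of flat vertices. The product of the ratios $\omega_{v_jv_{j+1}}/\omega_{v_jv_{j-1}}$ is one, so
\[
\prod_j[N(v_j)-v_{j+1}]=\pm\prod_j[N(v_j)-v_{j-1}].
\]
Both sides have the same degree in each $p_u$, so by (G2) this is a polynomial identity. Determinants of distinct triples are non-proportional irreducible polynomials. Hence each $N(v_j)-v_{j+1}$ equals some $N(v_i)-v_{i-1}$. These sets meet the cycle only in $v_{j-1}$ and $v_{i+1}$ respectively, so $i=j-2$. Thus
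\begin{equation}\label{eq:twins}
\text{$v_j$ and $v_{j-2}$ have the same two neighbours off the cycle.}
\end{equation}

Suppose that a vertex $x$ of $C$ lies in a triangle $xyz$. By \eqref{eq:twins} the triangle has two common neighbours $u,w$, which are flat. Applying \eqref{eq:twins} to $xyu$ shows that $uw$ is an edge. These five vertices of degree four form a component $K_5$.

Otherwise let $C=v_1\dots v_m$, so that $m\geq4$. By \eqref{eq:twins}, $v_1$ and $v_3$ have a common neighbour $u\neq v_2$. For every such $u$ the cycle $v_1v_2v_3u$ is induced, so \eqref{eq:twins} gives $N(v_1)=N(v_3)$ and $N(u)=N(v_2)$. Hence all four neighbours of $v_1$ have neighbourhood $N(v_2)$. The vertices of $N(v_2)$ also have degree four, so the component is $K_{4,4}$.
\end{proof}

\section{Characterisations}\label{sec:comb}

\subsection{One variable radius}

\begin{theorem}\label{thm:one}
Let $d\geq1$ and $k=1$. Then $\rho(E)=r_d(E)+1$ if some $\cR_d$-circuit in $E$ has a coloured vertex, and $\rho(E)=r_d(E)$ otherwise. In particular, for $n\geq d+2$ the framework $(G,\chi,p)$ is isostatic if and only if
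\begin{itemize}
\item $G$ is generically rigid in $\R^d$ and $|E|=dn-\binom{d+1}{2}+1$, and
\item the unique $\cR_d$-circuit in $E$ has a coloured vertex.
\end{itemize}
\end{theorem}
\begin{proof}
The space $W(E)$ is spanned by stresses of $\cR_d$-circuits. By Lemma~\ref{lem:sign}, such a stress has $\ell_\omega\neq0$ exactly when its circuit has a coloured vertex. Now apply \eqref{eq:rho}.
\end{proof}

When every vertex is coloured, this is Conjecture 1 of \cite{NSTW}.

\subsection{The 2-dimensional case}\label{sec:core}

Let $d=2$. A set $F\subseteq K(V)$ is \emph{closed} if it contains every pair $uv$ for which $\delta_{uv}$ vanishes on all motions of $F$. It \emph{freezes} the colour $c$ if $a_c\in L(F)$. Throughout this subsection $F$ is closed and freezes no colour. Our aim is to find a small set $Z$ such that
\[
D_Z:=D(F[Z])+D(F[U])
\]
is all of $D(F)$.

Suppose that Lemma~\ref{lem:local} is applied to edges $vi\in F$ and to a space $\cM$ that contains all motions of $F$. Then (a) implies $K(S+v)\subseteq F[U]$, and (d) implies that $v$ is uncoloured. Given a dependency of $F$ with at most four edges at $v$, we can take $\cM$ to be the space of motions of the edges of its support that avoid $v$. We choose one alternative of the lemma that holds, and call it the \emph{type} of $v$.

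We build $Z$ in steps. Suppose that $D_Z\neq D(F)$. Choose $\omega\in D(F)\setminus D_Z$ whose support has as few vertices outside $Z$ as possible and, subject to this, as few edges outside $F[Z]$ as possible. Let $Y$ and $X$ be these sets of vertices and edges. The step replaces $Z$ by $Z'=Z\cup Y$.

\begin{lemma}\label{lem:min}
\begin{itemize}
\item[(i)] Every dependency of $F[Z]\cup X$ agrees on $X$ with a multiple of $\omega$.
\item[(ii)] If $v\in Y$ has degree at most four in $X$, then no three edges of $X$ at $v$ lie in a copy of $K_4$ in $F[U]$. Hence $v$ has degree four and is of type (b), (c) or (d).
\end{itemize}
\end{lemma}
\begin{proof}
If (i) fails, there is a dependency $\omega'$ of $F[Z]\cup X$ whose support meets $X$ in a nonempty proper subset. By minimality $\omega'\in D_Z$. Subtracting a suitable multiple of $\omega'$ from $\omega$ then contradicts minimality.

For (ii), note that the stress of a $K_4$ in $F[U]$ lies in $D(F[U])$ and is nonzero on all six edges. If such a $K_4$ contains three edges of $X$ at $v$, subtract a multiple of its stress from $\omega$ so that at most three edges remain at $v$. If any remain, then by Lemma~\ref{lem:local} there are exactly three, and they lie in a $K_4$ in $F[U]$. A second subtraction leaves fewer than three edges at $v$, and hence none. We have removed $v$ from the support without adding a vertex, contradicting the choice of $\omega$. The last assertion follows from Lemma~\ref{lem:local}.
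\end{proof}

We measure a step by
\[
g=\dim L(F[Z'])-\dim L(F[Z])\qquad\text{and}\qquad h=2|X|-4|Y|.
\]
Thus $h$ is the number of edges of $X$ between $Y$ and $Z$, plus the sum of the nonnegative numbers $\deg_X(v)-4$ over $v\in Y$. We also put
\[
\phi(Z)=2|Z|+k-\rho(F[Z])\geq0 .
\]
This is the dimension of the space of motions of $F[Z]$, recording only the rates and the velocities on $Z$.

\begin{lemma}\label{lem:step}
In each step,
\[
\phi(Z)-\phi(Z')\geq\tfrac h2-1,\qquad g+\tfrac h2\geq2,\qquad |Y|\leq54h+148g .
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:min}(i), $\rho(F[Z'])\geq\rho(F[Z])+|X|-1$. This gives the first inequality. By the same lemma, the map $W(X[Y])\to L(F[Z'])/L(F[Z])$ has kernel of dimension at most one, so
\begin{equation}\label{eq:g}
g\geq\dim W(X[Y])-1 .
\end{equation}
If $|Y|=1$ then $h\geq4$. Otherwise $|X[Y]|\geq2|Y|-h/2$ and $r_2(X[Y])\leq2|Y|-3$, so $\dim W(X[Y])\geq3-h/2$. The second inequality follows in both cases.

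For the third, we first count the vertices that constrain the rates. A vertex $v\in Y$ of type (b) or (c) gives a relation
\[
\ell_v=\sum_{i\in N(v)}\mu_ib_i\in L(F[Z']),
\]
where $b_i=a_i+a_v$ for type (b), and $b_i$ is as in Lemma~\ref{lem:local} for type (c). Let $R$ be the set of these vertices for which some $b_i$ is not in $L(F)$. Since no colour is frozen, $R$ contains every vertex of type (c).

Choose a maximal sequence $v_1,\dots,v_m$ in $R$ such that each $v_j$ has a neighbour outside $Z\cup N(v_1)\cup\dots\cup N(v_{j-1})$. By Lemma~\ref{lem:new}, $\ell_{v_j}$ is not in the span of $L(F[Z])$ and the earlier relations. Hence $m\leq g$, and $P=\bigcup_jN(v_j)\setminus Z$ has at most $4g$ vertices. All neighbours of vertices of $R$ lie in $P\cup Z$. Counting the edges at $P$ and between $Y$ and $Z$, we get $4|R|\leq h+16g$.

Let $Q$ consist of $R$ and the vertices of $Y$ of degree at least five, of which there are at most $h$. Let $q$ be the number of edges of $X$ with an end in $Z\cup Q$. Then
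\[
q\leq h+4|Q|\leq6h+16g\qquad\text{and}\qquad|Q|\leq q/2 .
\]

Every vertex $v$ of type (d) has a neighbour in $Z\cup Q$. Indeed, $v$ is uncoloured and has a coloured neighbour $u$. If $u$ is in $Y$ and has degree four, then it has type (b) or (c). If it has type (b), then $a_v+a_u=a_u\notin L(F)$. So in both cases $u\in R$.

It follows that all vertices of $Y$ at distance at least two from $Z\cup Q$ in $X$ have type (b), and so are flat. At most $q$ vertices are at distance one and at most $3q$ are at distance two. At most $9q$ edges lead from the latter to the set $Y^*$ of vertices at larger (or infinite) distance.

Delete from $Y^*$ the vertices of those components of $X$ that lie in $Y$ and are isomorphic to $K_5$ or $K_{4,4}$. Each such component has a stress space of dimension at least three. If there are $t\geq1$ of them, \eqref{eq:g} gives $g\geq3t-1\geq2t$, so we delete at most $8t\leq4g$ vertices. By Lemma~\ref{lem:cycle}, the remaining set $Y^{**}$ induces a forest. Its vertices have degree four in $X$, so at least $2|Y^{**}|$ edges leave it, and $|Y^{**}|\leq9q/2$. Altogether
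\[
|Y|\leq\tfrac q2+q+3q+\tfrac{9q}2+4g\leq54h+148g .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:core}
Let $d=2$, and suppose that $F$ is closed and freezes no colour. Then there is a set $Z\subseteq V$ with $|Z|\leq500k$ such that
\[
D(F)=D(F[Z])+D(F[U]).
\]
\end{theorem}
\begin{proof}
Start with $Z=\emptyset$ and perform steps until $D_Z=D(F)$. Suppose that there are $T$ steps. Summing over them, we have $\sum g\leq k$. Since $\phi(\emptyset)=k$, Lemma~\ref{lem:step} gives $\sum h/2\leq k+T$ and
\[
2T\leq\sum(g+h/2)\leq2k+T .
\]
Hence $T\leq2k$ and $\sum h\leq6k$. Therefore $|Z|\leq54\cdot6k+148k\leq500k$.
\end{proof}

\subsection{Rank formula}

For $I\subseteq\cC$, let $U_I$ be the set of vertices that are uncoloured or have a colour in $I$. Let $\rho_I$ be the rank function obtained by uncolouring the colours in $I$, that is, by fixing their radii. On subsets of $K(U_I)$ it agrees with $r_2$.

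\begin{theorem}\label{thm:rank}
Let $d=2$ and let $k$ be arbitrary. Then $\rho(E)$ is the minimum of
\begin{equation}\label{eq:rank}
|I|+\rho_I(H)+r_2\big((E\cup H)[U_I]\big)-r_2\big(H[U_I]\big)+\big|E\setminus(H\cup K(U_I))\big|
\end{equation}
over all $I\subseteq\cC$ and all $H\subseteq K(V)$ with $|V(H)|\leq500k$.
\end{theorem}
\begin{proof}
For any $I$ and $H$, put $E_1=(E\cup H)[U_I]$. Then
\begin{equation}\label{eq:chain}
\rho(E)\leq|I|+\rho_I(E)\leq|I|+\rho_I(H\cup E_1)+|E\setminus(H\cup K(U_I))| .
\end{equation}
Submodularity gives $\rho_I(H\cup E_1)\leq\rho_I(H)+r_2(E_1)-r_2(H[U_I])$. So \eqref{eq:rank} is an upper bound for $\rho(E)$.

Now let $I$ be the set of colours frozen by $E$, and let $F$ be the set of pairs $uv$ with $\delta_{uv}=0$ on all motions of $E$. Uncolouring $I$ does not change these motions, and it lowers $\dim\cT$ by $|I|$. Hence $\rho(E)=|I|+\rho_I(E)=|I|+\rho_I(F)$. For the new colouring, $F$ is closed and freezes no colour.

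Apply Theorem~\ref{thm:core} to the new colouring, and put $H=F[Z]$ and $F_1=F[U_I]$. Then $D(F)=D(H)+D(F_1)$ and $D(H)\cap D(F_1)=D(H[U_I])$. Taking dimensions gives
\[
\rho_I(F)=\rho_I(H)+r_2(F_1)-r_2(H[U_I])+|F\setminus(H\cup F_1)| .
\]
Since $F_1\supseteq E_1$ and $F\setminus(H\cup F_1)\supseteq E\setminus(H\cup K(U_I))$, the value of \eqref{eq:rank} at this pair is at most $\rho(E)$.
\end{proof}

The terms with $H=\emptyset$ express the count $|F|\leq r_2(F)+k(F)$ of \cite{NSTW}. The only quantity in \eqref{eq:rank} that is not determined by planar rigidity is $\rho_I(H)$. For generic frameworks on $r\mathbb{S}^2$ it depends only on the coloured graph $H$ and on $I$, so it is read from a finite table for each $k$.

\begin{corollary}\label{cor:alg}
For each fixed $k$, the following can be computed in deterministic polynomial time.
\begin{itemize}
\item[(i)] The rank, and hence the infinitesimal rigidity, of a generic $k$-coloured framework on $r\mathbb{S}^2$.
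\item[(ii)] The rank in $\cR_3$ of a graph in which some vertex has at most $k$ non-neighbours.
\end{itemize}
\end{corollary}
\begin{proof}
There are $n^{O(k)}$ choices of $V(H)$, and for each of them the number of pairs $(I,H)$ is bounded in terms of $k$. The function $r_2$ is computable in polynomial time \cite{LY}. After parametrising the spheres rationally, $\rho_I(H)$ is the rank of a matrix of bounded size over a field of rational functions in boundedly many variables. This proves (i).

For (ii), take a generic realisation in $\R^3$ and translate the given vertex $v_0$ to the origin. Let $G$ be the graph obtained by deleting $v_0$. Give the non-neighbours of $v_0$ distinct colours and leave its neighbours uncoloured. Then (G1) and (G2) hold, and the motions of $E$ are the infinitesimal motions of the original framework that fix $v_0$. The required rank is therefore $\deg(v_0)+\rho(E)$, which is computed as in (i).
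\end{proof}

\subsection{Three variable radii}

For $k\leq3$ the set $Z$ can be identified.

\begin{lemma}\label{lem:three}
In the proof of Theorem~\ref{thm:core}, suppose that $k\leq3$ and that at least one step is performed. Then $k=3$, there is exactly one step, and $F[Z]$ is a copy of $K_5$ carrying all three colours.
\end{lemma}
\begin{proof}
Consider the first step. By Lemma~\ref{lem:min}, $\dim D(X)=1$ and $X$ has minimum degree at least four. Since no colour is frozen, $\dim W(X)=\dim L(X)+1\leq\max\{k,1\}$. On the other hand
\[
2|Y|\leq|X|=r_2(X)+\dim W(X)\leq2|Y|-3+\dim W(X).
\]
So $k=3$, $\dim L(X)=2$, and $X$ is 4-regular and rigid in the plane. As $L(X)$ contains no $a_c$, all three colours occur on $Y$. Let $v\in Y$ be coloured, and put $S=N(v)$ and $e=|X[S]|$. We shall show that $e=6$.

Let $\cL$ be any space of functionals on $\cT$ that vanish on the motions of $X$, spanned by forms over $\K_S$ in the rates and the $\dot p_i$, $i\in S$. We claim that
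\begin{equation}\label{eq:dimL}
\dim\cL\leq3+e/2 .
\end{equation}
The vectors $\omega'\in\R^X$ with $\sum\omega'_{xy}\delta_{xy}\in\cL$ form a space $\Omega$ of dimension $\dim\cL+1$, which contains $\omega$. Let $w\in Y\setminus S$, and let $\cM_w$ consist of the motions of $X-w$ annihilated by $\cL$. This space contains all motions of $F$. If some $\omega'\in\Omega$ were nonzero on one, two or three edges at $w$, then Lemma~\ref{lem:local}, applied to $\cM_w$, would put three edges at $w$ in a $K_4$ in $F[U]$. This contradicts Lemma~\ref{lem:min}(ii).

It follows that each $\omega'\in\Omega$ is a multiple of $\omega$ on the edges at $w$, and hence on all edges meeting the component of $w$ in $X-S$. If $X-S$ has $t$ components, then $\dim\Omega\leq e+t$. Edge cuts of a 4-regular graph are even, and a rigid 4-regular graph has no edge cut of size at most two. Each component therefore sends at least four edges to $S$, so $4t\leq16-2e$. This proves \eqref{eq:dimL}.

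Since $v$ is coloured, it has type (b) or (c). Its relation $\ell_v$ is nonzero, by Lemma~\ref{lem:new} with $L_0=0$. Let $\cM$ be the space of motions of $X-v$.

Suppose that $v$ has type (c). On $\cM$ the form $A_f$ is determined by the rates on $S+v$. These rates therefore range over a space of dimension at least two, and they satisfy $\ell_v=0$. Hence all three colours occur on $S+v$, and the rate vectors of $\cM$ fill the plane $\ell_v=0$, which is defined over $\K_S$. For $i\in J$, the coefficient of $\lambda_0\lambda_i$ gives $a_i=(1-\kappa_i)a_v$ on this plane. As $a_v$ does not vanish on it, $\kappa_i\in\K_S$. Thus $\cF$ has dimension two and is defined over $\K_S$. The space $\{A_f:f\in\cT\}$ has dimension $r_2(K_4)+3=8$, so the equations of $\cF$ give a space $\cL$ of dimension six. By \eqref{eq:dimL}, $e=6$.

Suppose that $v$ has type (b). Let $\cL$ be spanned by $\beta_0=\ell_v$, the $\beta_i$ with $i\in S$, and the $\delta_{ij}$ with $ij\in X[S]$. On the subspace $a=0$ of $\cT$, the form $\beta_0$ vanishes and the six numbers $y_{ij}=\mu_i\mu_j\delta_{ij}$ range over the 5-dimensional space $\sum y_{ij}=0$. There $\mu_i\beta_i=\sum_jy_{ij}$. The equations $\beta_i=0$ leave the 2-dimensional space in which $y$ takes equal values on disjoint edges, the three values having sum zero. One edge of $X[S]$ imposes one further condition, and three edges impose two. Including $\beta_0$, we get
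\[
\dim\cL\geq4\ \text{ if }e=0,\qquad\dim\cL\geq5\ \text{ if }e\in\{1,2\},\qquad\dim\cL\geq6\ \text{ if }e\geq3 .
\]
Again \eqref{eq:dimL} forces $e=6$.

Thus $X$ is a copy of $K_5$. After this step $\phi(Z)=10+3-9=4$ and $L(F[Z])=L(F)$. A second step would have $g=0$, so Lemma~\ref{lem:step} would give $h\geq4$ and $\phi(Z')\leq3$. But $F[Z']$ has three independent rotations and a motion with nonzero rates, so $\phi(Z')\geq4$.
\end{proof}

\begin{theorem}\label{thm:three}
Let $d=2$ and $k\leq3$. Then $(G,\chi,p)$ is independent if and only if
\begin{itemize}
\item[(i)] $|E'|\leq r_2(E')+k(E')$ for all $E'\subseteq E$,
\item[(ii)] $G$ contains no $K_5$, and
\item[(iii)] no triangle of coloured vertices has two uncoloured common neighbours $x,y$ with $r_2(E[U]+xy)=r_2(E[U])$.
\end{itemize}
For $n\geq3$ it is isostatic if and only if, in addition, $|E|=2n-3+\min\{k,n-3\}$.
\end{theorem}
\begin{proof}
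Condition (i) is necessary by \eqref{eq:rho}. Every $K_5$ in $\R^3$ in general position has a dependency, unique up to scale and nonzero on all ten edges, so (ii) is necessary. If (iii) fails and $xy\notin E$, we can cancel $xy$ between the dependency of a $K_5$ and a dependency of $E[U]+xy$. The result is a nonzero dependency of $E$.

Conversely, assume (i)--(iii) and suppose that $E$ is dependent. Take $I$, $F$ and $Z$ as in the proof of Theorem~\ref{thm:rank}. If $Z=\emptyset$, then \eqref{eq:rank} gives $|E[U_I]|>r_2(E[U_I])+|I|$, contrary to (i). So by Lemma~\ref{lem:three}, $I=\emptyset$ and $F[Z]$ is a $K_5$ with at least three coloured vertices.

Write a nonzero dependency of $E$ as $\omega_1+\omega_2$, with $\omega_1\in D(F[Z])$ and $\omega_2\in D(F[U])$. By (i), $E[U]$ is independent, so $\omega_1\neq0$. Hence every edge of $K(Z)$ with a coloured end is in $E$. By (ii), $Z$ has two uncoloured vertices $x,y$, and $xy\notin E$. Now $\omega_2$ is supported on $E[U]+xy$ and is nonzero on $xy$, contrary to (iii).
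\end{proof}

The configuration in (iii) generalises the example in \cite[Figure 1(b)]{NSTW}. That example consists of an uncoloured $K_4-xy$ and a triangle with three distinct colours, each of whose vertices is joined to $x$ and $y$.

\subsection{Sharpness and higher dimensions}

\begin{proposition}\label{prop:sharp}
\begin{itemize}
\item[(i)] For each $k\geq3$, the bound $500k$ in Theorem~\ref{thm:rank} cannot be replaced by a number smaller than $k+2$.
\item[(ii)] For $d\geq3$ and $k=2$, the analogue of Theorem~\ref{thm:rank} with $r_d$ in place of $r_2$ fails for every constant bound on $|V(H)|$.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose that $E$ freezes no colour and that every edge of $E$ lies in the support of a dependency. If \eqref{eq:rank} equals $\rho(E)$, then equality in \eqref{eq:chain} forces $I=\emptyset$ and $E\subseteq H\cup K(U)$.

For (i), take $K_{k+2}$ with two uncoloured vertices $x,y$ and one vertex of each colour. Every edge lies in a $K_5$. Rotation about the line through $p_x$ and $p_y$ has all rates nonzero. So $H$ must span all $k+2$ vertices.

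For (ii), we use the fact that $K_{d+2,d+2}$ is an $\cR_d$-circuit for $d\geq3$ \cite{BR}. Colour its two sides $1$ and $2$, and let $\mu$ and $\nu$ be the linear dependences of the two sides. Its stress is $\omega_{uv}=\mu_u\nu_v$, with all $\theta_v=0$, and
\[
\ell_\omega=\Big(\sum_u\mu_u\Big)\Big(\sum_v\nu_v\Big)(a_1+a_2)\neq0 .
\]
Let $E$ consist of $t\geq2$ disjoint copies, all coloured in this way. Then $L(E)$ is spanned by $a_1+a_2$, and any two copies support a dependency. So $H$ must contain all $t$ copies.
\end{proof}

\begin{corollary}\label{cor:range}
Conditions \eqref{eq:count1} and \eqref{eq:count2} characterise the isostatic generic $k$-coloured frameworks on $r\mathbb{S}^d$ if and only if $d=1$, or $k\leq1$, or $d=k=2$.
\end{corollary}
\begin{proof}
Sufficiency for $d=1$ and for $d=k=2$ is \cite[Theorems 4.4 and 4.8]{NSTW}. For $k=0$ it is immediate, and for $k=1$ it follows from Theorem~\ref{thm:one}.

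For $d=2$ and $k=3$, the example from \cite{NSTW} described above satisfies both conditions and is dependent. For $d\geq3$ and $k=2$, take two disjoint copies of $K_{d+2,d+2}$, coloured as in the last proof. Add edges, each increasing $r_d$, until the graph is rigid in $\R^d$. The result is dependent and satisfies \eqref{eq:count1}. Its only $\cR_d$-circuits are the two copies, so it satisfies \eqref{eq:count2}.

For larger $k$, repeatedly add a vertex of degree $d+1$ with a new colour. This preserves dependence and \eqref{eq:count1}. The new vertex raises $|F|-r_d(F)$ by at most one, and only if $F$ contains all its edges. In that case both terms of the minimum in \eqref{eq:count2} are positive and have risen by at least one, so \eqref{eq:count2} is preserved.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

1) It is tempting to try to describe all the ranks $\rho_I(H)$ through $\cR_3$. The criterion of \cite{SST} suggests that $(G,\chi,p)$ should be rigid whenever the cone over $G$ remains generically rigid in $\R^3$ after deleting one suitably chosen cone edge of each colour. This is false for $k=5$. Give the four vertices on one side of $K_{4,5}$ distinct colours, and give the other five vertices a fifth colour. If $\mu$ is the linear dependence of the first side and $\nu$ is the affine dependence of the second, then $\omega_{uv}=\mu_u\nu_v$ is a dependency. Since \eqref{eq:count1} holds, the framework is flexible. Yet deleting one cone edge of each colour leaves $K_{5,5}$ minus an edge, which is rigid in $\R^3$ \cite{BR}.

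\medskip\noindent
2) For $k=4$, Theorem~\ref{thm:rank} reduces the search for obstructions to a finite problem, which we have not solved. We expect that $H$ can always be taken to be empty, $K_5$ or $K_6$.

\medskip\noindent
3) We have made no attempt to optimise the constant $500$. It would also be interesting to know whether the running time in Corollary~\ref{cor:alg} can be improved to $f(k)\,n^{O(1)}$.

\end{document}
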